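\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\T{\mathbb T}
\def\E{\mathbb E}
\def\P{\mathbb P}

\begin{document}
\title{Short Proofs of Square Variation Estimates for Orthogonal Series and their Rearrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive both parts of the variational Rademacher-Menshov theorem of A.~Lewko and M.~Lewko from one elementary inequality, in which the first and last increments of a partition are counted twice. The proof uses no decomposition or covering of arbitrary intervals by dyadic ones. It shows that an orthonormal system of size $N$ whose maximal operator has norm $\Delta$ has square variation norm $O(\sqrt{\Delta\ln(N)})$, where the earlier arguments give $O(\Delta\sqrt{\ln(N)})$. We also give a short proof of their $O(\sqrt{\ln\ln(N)})$ rearrangement theorem, valid for every orthonormal system and a uniformly random permutation.
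\end{abstract}

\section{Introduction}

Let $\{\phi_n\}_{n\geq1}$ be a real or complex orthonormal system (ONS) on a probability space $\T$, and let $f=\sum a_n\phi_n$. The almost everywhere convergence of this series is studied through the maximal function
\[\mathcal Mf(x):=\sup_N\Big|\sum_{n\leq N}a_n\phi_n(x)\Big|.\]
The basic estimate, in which Menshov showed the weight to be of optimal order, is the following.

\begin{theorem}[Rademacher-Menshov]\label{RM}
For every ONS, $\|\mathcal Mf\|_{L^2}^2\ll\sum_n|a_n|^2\ln^2(n+1)$.
\end{theorem}

A finer measure of oscillation is the square variation. For a complex sequence $\{z_n\}$, put
\[\|\{z_n\}\|_{V^2}:=\sup_{0\leq n_0<\dots<n_K}\Big(\sum_{l=1}^K\Big|\sum_{n_{l-1}<n\leq n_l}z_n\Big|^2\Big)^{1/2},\]
and let $\|f\|_{L^2(V^2)}$ be the $L^2$ norm of $x\mapsto\|\{a_n\phi_n(x)\}\|_{V^2}$. This function dominates $\mathcal Mf$. Our main purpose is to give a simpler proof of the following result, which is Theorem 3 of Lewko and Lewko \cite{LL}.

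\begin{theorem}\label{main}
For every ONS,
\begin{equation}\label{first}
\|f\|_{L^2(V^2)}\ll\Big(\sum_{n}|a_n|^2\ln^2(n+1)\Big)^{1/2}.
\end{equation}
Suppose also that $\Delta$ is a function such that $\|\mathcal Mg\|_{L^2}\ll\Delta(N)\|g\|_{L^2}$ for every $N$ and every $g$ in the span of $\phi_1,\dots,\phi_N$. Then
\begin{equation}\label{second}
\|f\|_{L^2(V^2)}\ll\Big(\sum_{n}|a_n|^2\Delta(n)\ln(n+1)\Big)^{1/2}.
\end{equation}
\end{theorem}

For the trigonometric system the Carleson-Hunt inequality allows $\Delta=1$, and (\ref{second}) gives the sharp weight $\ln(n+1)$ of \cite[Corollary 4]{LL}.

The proof in \cite{LL} has three ingredients. A decomposition of arbitrary intervals into dyadic ones gives the bound $O(\ln(N))$ for sums of length $N$. A separate covering by dyadic intervals brings in $\Delta$. Finally, the weights are obtained by splitting into long and short variation and estimating the lacunary partial sums. Lyons and Yang \cite{LY} extended this scheme to the rough path norm. The numerical inequality behind the first ingredient was found independently by Mirek and Trojan \cite{MT}. The shortest proof of it that we know is an induction of Mirek, Stein and Zorin-Kranich \cite[Section 2.1]{MSZ}. That induction is about as short as our argument, but it supplies only the first ingredient.

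We replace all three ingredients by Lemma \ref{blocks} below. Applied to the two halves of an interval, it gives both estimates for sums of length $N$. Applied to the level sets of the weight, it gives (\ref{first}) and (\ref{second}). Beyond this we use only orthogonality and the Cauchy-Schwarz inequality; in particular, Theorem \ref{RM} is not assumed. Bisection and the grouping of terms by the size of a weight are classical devices. The point we add is that giving the two end increments double weight lets one join blocks with no loss in the leading constant.

This also accounts for the exponent of $\Delta$. Inequality (\ref{second}) is stated in \cite{LL} with the first power of $\Delta(n)$, as above. The argument given there sums squares of maximal functions, and so leads to $\Delta^2$. The bound in \cite{LY} is also quadratic in the norm of the maximal operator. We prove (\ref{second}) as stated, with no regularity assumption on $\Delta$.

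The longest proof in \cite{LL} is that of a variational analogue of Garsia's rearrangement theorem \cite{Garsia}. It too can be made short, and it then yields more.

\begin{theorem}\label{perm}
Let $\{\phi_n\}_{n=1}^N$ be any ONS, $N\geq3$, and let $a_1,\dots,a_N$ be complex numbers. For a uniformly random permutation $\pi$ of $\{1,\dots,N\}$,
\[\E\int_\T\big\|\{a_{\pi(n)}\phi_{\pi(n)}(x)\}_{n=1}^N\big\|_{V^2}^2\,dx\ll\ln\ln(N)\sum_{n=1}^N|a_n|^2.\]
In particular, some permutation satisfies this bound.
\end{theorem}

Theorem 7 of \cite{LL} produces such a permutation when $|\phi_n|\equiv1$, by randomizing over a class of permutations adapted to the coefficients. The authors raise the questions of whether general systems can be treated and whether this restricted class is needed. Theorem \ref{perm} answers both. As they observe, Qian's work \cite{Qian} shows that the factor $\ln\ln(N)$ is necessary. We deduce Theorem \ref{perm} from the following form of \cite[Theorem 9]{LL}, which we also prove from scratch.

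\begin{theorem}\label{signs}
Let $N\geq3$, let $y_1,\dots,y_N$ be complex numbers, and let $\epsilon_1,\dots,\epsilon_N$ be independent uniform signs. Then
\[\E\big\|\{\epsilon_ny_n\}_{n=1}^N\big\|_{V^2}^2\ll\ln\ln(N)\sum_{n=1}^N|y_n|^2.\]
\end{theorem}

The permutation in Theorem \ref{perm} depends on the coefficients. We do not consider the problem of finding one permutation for all coefficients, for which see \cite[Theorem 10]{LL} and \cite{LL2,Lewko}.

\section{Notation and Conventions}

We write $A\ll B$ if $A\leq CB$ for an absolute constant $C$, except that the constant in (\ref{second}) may depend on the one in its hypothesis. We set $[N]:=\{1,\dots,N\}$. Intervals are intervals of integers, so that $(u,v]=\{u+1,\dots,v\}$. Given a sequence $\{z_n\}$ and a finite interval $I$, let
\[S_I:=\sum_{n\in I}z_n,\qquad M_I:=\max_{J\subseteq I}|S_J|,\]
where $J$ ranges over subintervals. Since $S_J$ is a difference of two initial sums of $I$, the quantity $M_I$ is at most twice the largest modulus of such a sum.

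\section{The Variational Rademacher-Menshov Theorem}

A nonempty set $T=\{t_1<\dots<t_r\}\subseteq\{u,\dots,v\}$ cuts $I=(u,v]$ into the \emph{pieces}
\[J_0=(u,t_1],\quad J_1=(t_1,t_2],\quad\dots,\quad J_r=(t_r,v].\]
We call $J_0$ and $J_r$ the \emph{end pieces}; they may be empty. Give them the weights $c_0=c_r=2$, give the other pieces the weight $c_l=1$, and define
\[W_I:=\max_T\sum_{l=0}^rc_l|S_{J_l}|^2.\]
Sets $T$ containing $u$ and $v$ give the ordinary partitions of $I$. Hence
\[M_I^2\leq\|\{z_n\}_{n\in I}\|_{V^2}^2\leq W_I.\]
Note also that $W_{\{n\}}=2|z_n|^2$.

\begin{lemma}\label{blocks}
If $I$ is divided into consecutive intervals $B_1,\dots,B_k$, then
\[W_I\leq\sum_jW_{B_j}+4M_I\sum_j|S_{B_j}|.\]
\end{lemma}

\begin{proof}
Fix a maximizing $T$. Call a block $(b,b']$ \emph{active} if $T\cap[b,b']\neq\emptyset$, and use this set to cut it into pieces. Delete the inactive blocks, and let $S'_l$ be the sum of $z_n$ over what remains of $J_l$.

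What remains of a nonempty end piece of $I$ is one end piece of an active block. What remains of an interior piece is either one interior piece of a block, or the last piece of one block together with the first piece of another. The $J_l$ are disjoint, so no nonempty piece of a block occurs twice. Since $|\alpha+\beta|^2\leq2|\alpha|^2+2|\beta|^2$, we get
\[\sum_lc_l|S'_l|^2\leq\sum_jW_{B_j}.\]
Each deleted block lies within a single $J_l$, so $\sum_l|S_{J_l}-S_l'|\leq\sum_j|S_{B_j}|$. The inequality $|\alpha|^2-|\beta|^2\leq2|\alpha||\alpha-\beta|$ therefore gives
\[\sum_lc_l\big(|S_{J_l}|^2-|S_l'|^2\big)\leq4M_I\sum_j|S_{B_j}|.\]
Adding the two displays proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $z_n=a_n\phi_n(x)$, and write $m(I):=\sum_{n\in I}|a_n|^2=\|S_I\|_{L^2}^2$. Let $D_N$ be the least constant such that $\|M_I\|_{L^2}\leq D_N\,m(I)^{1/2}$ for all intervals $I\subseteq[N]$ and all coefficients. The sequence $D_N$ is nondecreasing, and $1\leq D_N\leq\sqrt N$. Under the hypothesis of (\ref{second}) we have $D_N\ll\Delta(N)$.

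We first apply Lemma \ref{blocks} to the two halves $I',I''$ of an interval $I\subseteq[N]$, whose lengths differ by at most one. By Cauchy-Schwarz,
\[\int_\T 4M_I\big(|S_{I'}|+|S_{I''}|\big)\leq4D_N\,m(I)^{1/2}\big(m(I')^{1/2}+m(I'')^{1/2}\big)\leq6D_N\,m(I),\]
and so $\int W_I\leq\int W_{I'}+\int W_{I''}+6D_N\,m(I)$. After at most $\lceil\log_2N\rceil$ rounds of halving only single points remain. Thus
\begin{equation}\label{finite}
\int_\T W_I\leq w(N)\,m(I)\quad\text{for }I\subseteq[N],\qquad\text{where }w(N):=2+6D_N\lceil\log_2N\rceil.
\end{equation}
Since $M_I^2\leq W_I$, this implies $D_N^2\leq w(N)\ll D_N\ln(N+1)$. Hence $D_N\ll\ln(N+1)$ and $w(N)\ll\ln^2(N+1)$. Under the hypothesis of (\ref{second}), we also have $w(N)\ll\Delta(N)\ln(N+1)$. By monotone convergence, both parts of the theorem now follow once we show
\begin{equation}\label{weighted}
\int_\T W_{[N]}\leq20\sum_{n=1}^Nw(n)|a_n|^2.
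\end{equation}

For this we apply Lemma \ref{blocks} to the nonempty sets $B_j:=\{n\in[N]:2^j\leq w(n)<2^{j+1}\}$, $j\geq1$. They are consecutive intervals because $w$ is nondecreasing. With $R:=\sum_j|S_{B_j}|$ we have $4M_{[N]}R\leq\frac12W_{[N]}+8R^2$, so the lemma and Cauchy-Schwarz give
\[W_{[N]}\leq2\sum_jW_{B_j}+16R^2\leq2\sum_jW_{B_j}+16\sum_j2^j|S_{B_j}|^2.\]
By (\ref{finite}), with $\max B_j$ in place of $N$, we have $\int W_{B_j}\leq2^{j+1}m(B_j)$. Therefore $\int W_{[N]}\leq20\sum_j2^jm(B_j)$, which implies (\ref{weighted}).
\end{proof}

\section{Random Signs}

We turn to Theorem \ref{signs}. The only input is the maximal form of Hoeffding's inequality \cite{Hoeffding}: if $y_n$ are real and $\sum y_n^2\leq\sigma^2$, then for $t>0$,
\begin{equation}\label{hoeffding}
\P\Big[\max_k\Big|\sum_{n\leq k}\epsilon_ny_n\Big|\geq t\Big]\leq2\exp\Big(-\frac{t^2}{2\sigma^2}\Big).
\end{equation}
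We use it at geometrically spaced scales, as in the law of the iterated logarithm and the related work of Taylor \cite{Taylor}, Qian \cite{Qian} and Lewko and Lewko \cite{LL}. The proof is short because the supremum over partitions can be bounded by an average of maximal functions, one for each index.

\begin{proof}[Proof of Theorem \ref{signs}]
Treating real and imaginary parts separately, we may assume that the $y_n$ are real and $\sum y_n^2=1$. Take $z_n=\epsilon_ny_n$, and put
\[p_n:=y_n^2+\frac1N,\qquad p(J):=\sum_{n\in J}p_n,\qquad H_n:=\max_{J\ni n}\frac{S_J^2}{p(J)},\]
where $J$ ranges over subintervals of $[N]$. Every $J$ satisfies $S_J^2\leq\sum_{n\in J}p_nH_n$. Summing over disjoint intervals gives
\begin{equation}\label{average}
\|\{z_n\}\|_{V^2}^2\leq\sum_{n=1}^Np_nH_n.
\end{equation}

Fix $n$. Every nonempty $J$ has $b/2<p(J)\leq b$ for some power of two $b\in[1/N,2]$, and the number of such powers is $L\leq2+\log_2N$. Let $I_b$ be the union of all $J\ni n$ with $p(J)\leq b$. If it is nonempty, it is an interval covered by two of these $J$, so $p(I_b)\leq2b$.

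If $H_n>\lambda$, then $M_{I_b}^2>\lambda b/2$ for some $b$, and so some initial sum of $I_b$ has square greater than $\lambda b/8$. Applying (\ref{hoeffding}) with $\sigma^2=2b$, we obtain $\P[H_n>\lambda]\leq2Le^{-\lambda/32}$. Consequently
\[\E H_n\leq\int_0^\infty\min\big(1,2Le^{-\lambda/32}\big)\,d\lambda=32\big(1+\ln(2L)\big)\ll\ln\ln(N).\]
Since $\sum p_n=2$, the theorem follows from (\ref{average}).
\end{proof}

Taking $y_n=a_n\phi_n(x)$ and integrating in $x$ also recovers Theorem 8 of \cite{LL}, on changing the signs of the coefficients.

\section{Random Rearrangements}

Comparisons between random permutations and random signs are well known for maximal partial sums; see Chobanyan and Salehi \cite{CS}, Levental \cite{Levental}, and their references. For the square variation we generate the permutation by independent arrival times and apply the standard symmetrization argument \cite[Lemma 6.3]{LT}, which we write out.

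\begin{lemma}\label{symm}
For $N\geq3$, complex numbers $z_1,\dots,z_N$, and a uniformly random permutation $\pi$,
\[\E\big\|\{z_{\pi(n)}\}_{n=1}^N\big\|_{V^2}^2\ll\Big|\sum_{n=1}^Nz_n\Big|^2+\ln\ln(N)\sum_{n=1}^N|z_n|^2.\]
\end{lemma}

\begin{proof}
For a function $F$ on $[0,1]$, let $\|F\|$ be the supremum of $(\sum_l|F(t_l)-F(t_{l-1})|^2)^{1/2}$ over finite increasing sequences of rationals in $[0,1]$. This is a seminorm. Let $U_1,\dots,U_N,U_1',\dots,U_N'$ be independent and uniform on $(0,1)$, and let $\epsilon_n$ be uniform signs independent of these and of each other. Define
\[X(t):=\sum_nz_n1_{\{U_n\leq t\}},\qquad Y(t):=\sum_n\epsilon_nz_n1_{\{U_n\leq t\}},\]
and define $X',Y'$ in the same way with $U_n'$ in place of $U_n$. The permutation $\pi$ with $U_{\pi(1)}<\dots<U_{\pi(N)}$ is uniformly distributed, and almost surely
\[\|X\|=\|\{z_{\pi(n)}\}\|_{V^2},\qquad\|Y\|=\|\{\epsilon_{\pi(n)}z_{\pi(n)}\}\|_{V^2}.\]

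The mean of $X$ is the linear function $t\sum z_n$, so $\|\E X\|=|\sum z_n|$. Exchanging $U_n$ and $U'_n$ whenever $\epsilon_n=-1$ shows that $X-X'$ and $Y-Y'$ have the same distribution. By Jensen's inequality,
\[\E\|X-\E X\|^2\leq\E\|X-X'\|^2=\E\|Y-Y'\|^2\leq4\,\E\|Y\|^2.\]
Hence $\E\|X\|^2\leq2|\sum z_n|^2+8\,\E\|Y\|^2$. To finish, condition on the $U_n$ and apply Theorem \ref{signs} to $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{perm}]
Apply Lemma \ref{symm} with $z_n=a_n\phi_n(x)$ and integrate over $\T$. By orthonormality, both $|\sum z_n|^2$ and $\sum|z_n|^2$ have integral $\sum|a_n|^2$.
\end{proof}

\end{document}
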